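\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\na}{\nabla}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\jw}{\langle w\rangle}
\DeclareMathOperator{\Div}{div}

\title[The Landau equation with thermal noise]{Global well-posedness of the Landau equation with thermal noise for soft and Coulomb interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the spatially homogeneous Landau equation driven by a regularized conservative noise that is nonlinear and nonlocal in the density. For moderately soft potentials we prove pathwise uniqueness of finite entropy solutions, whatever the size of the noise. For all soft potentials, including the Coulomb one, we construct a unique global solution from large data when the noise amplitude is below a threshold that does not depend on the data.
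\end{abstract}

\maketitle

\section{Introduction}

The Landau equation describes the velocity distribution of a plasma with infinitely many particles. With finitely many particles the collisional flux fluctuates around its mean, and the fluctuation--dissipation principle prescribes the form of the fluctuation. Duong, He and Wu \cite{DHW} recently introduced a regularized version of the resulting stochastic equation. We write it as
\begin{align}\label{eq:main}
df=Q(f,f)\,dt-\sum_{k=1}^{k_0}\Div\big(\sigma(f)B_k[f]\big)\circ dW^k,\qquad f(0)=f_{in}.
\end{align}
Here $f=f(v,t)\ge0$, $v\in\R^3$, the $W^k$ are independent Brownian motions and $\circ$ denotes Stratonovich integration. The collision operator is
\[
Q(f,f)=\Div\big(A[f]\na f-b[f]f\big),\qquad A[f]=a*f,\qquad b[f]=\Div A[f],
\]
with
\[
a(z)=|z|^\gamma\big(|z|^2\,\mathrm{Id}-z\otimes z\big),\qquad -3\le\gamma<0 .
\]
The potential is called moderately soft if $\gamma>-2$, and $\gamma=-3$ is the Coulomb case. The noise fields, of amplitude $\varepsilon\ge0$, are
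\[
B_k[f](v)=\varepsilon\int_{\R^3}G_k(v,w)\,\sigma(f(w))\,dw .
\]
Physically, $G_k=a(v-w)^{1/2}g_k(v,w)$ with $g_k$ antisymmetric, and $\sigma$ is a regularization of the square root. We only assume
\begin{align}\label{hyp}
\begin{gathered}
G_k\in C_c^\infty(\R^6;\R^3),\qquad \sigma\in C^1([0,\infty))\cap C^2((0,\infty)),\\
\sigma(0)=0,\qquad \sup_{r>0}\big(|\sigma'(r)|+r|\sigma''(r)|\big)<\infty .
\end{gathered}
\end{align}
This allows any smooth modes $g_k$ with compact support away from the diagonal, and it allows $\sigma(r)=\sqrt r$ outside an arbitrarily small neighborhood of the origin.

Let us summarize what is known. For $\varepsilon=0$ one has (i) global weak solutions \cite{V,D}, (ii) uniqueness for moderately soft potentials \cite{FGu}, (iii) uniqueness for the Coulomb potential in classes of more regular solutions \cite{F,CG,T}, and (iv) global smooth solutions, by the theorem of Guillen and Silvestre \cite{GS} that the Fisher information decreases. For stochastic equations whose nonlinear gradient noise is a \emph{local} function of the unknown, pathwise uniqueness is proved by $L^1$ methods, see \cite{FG,HZ,BT} for these and related quasilinear equations. For \eqref{eq:main} itself, \cite{DHW} treats existence for moderately soft potentials. Uniqueness and the extension to other collision kernels are listed as open problems in \cite{W}.

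We address both problems. By a \emph{solution} we mean one with the bounds provided by energy, entropy and entropy dissipation. A \emph{regular solution} has in addition the bounds provided by the Fisher information and its dissipation. The precise definitions are in Section \ref{sec:known}.

\begin{theo}\label{thm:main}
Assume \eqref{hyp}, let $T>0$, and let $f_{in}$ be a probability density with finite entropy and finite moments of every order.
\begin{enumerate}
\item[(i)] Let $\varepsilon\ge0$ be arbitrary. If $-2<\gamma<0$, two solutions of \eqref{eq:main} on $[0,T]$ driven by the same Brownian motions coincide almost surely. If $-3\le\gamma\le-2$, the same holds for regular solutions.
\item[(ii)] Let $-3\le\gamma<0$, and suppose that $\sigma\in C^\infty([0,\infty))$ is constant for large $r$. There is $\varepsilon_0>0$, depending only on $\gamma$, $\sigma$ and the $G_k$, with the following property. If $\varepsilon\le\varepsilon_0$ and $\sqrt{f_{in}}\in H^1(\R^3)$, then \eqref{eq:main} has a unique regular solution on $[0,T]$, on any stochastic basis that carries the $W^k$.
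\end{enumerate}
\end{theo}

Since $\varepsilon_0$ depends neither on $T$ nor on $f_{in}$, the solution in (ii) is global with probability one. In (ii) the coefficient $\sigma$ may equal $\sqrt r$ on any given compact subset of $(0,\infty)$. We do not treat the unregularized square root, and we make no claim on existence for large $\varepsilon$. Our hypotheses are formulated independently of \cite{DHW}, and no result of that paper is used.

The obstacle to uniqueness is that the two parts of \eqref{eq:main} call for different norms. The nonlinear noise calls for $L^1$. But two solutions have different nonlocal coefficients, and when the absolute value is smoothed at scale $\eta$ this difference costs a factor $\eta^{-1}$. We use a one-homogeneous smoothing of $|f-g|$, whose Hessian is matched to the entropy dissipation, and obtain a Riccati inequality that is invariant under rescaling of $\eta$. As in \cite{CG}, the term containing $A[f-g]$ is absorbed by the diffusion of one solution, at the price of a weighted gradient norm of the other. The algebra of the deterministic part is close to the relative entropy computation in \cite{T}.

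The obstacle to existence is that the noise produces Fisher information at top order, while the ellipticity of $A[f]$ is random and has no evident deterministic lower bound. We show that $|B_k[f]|^2$ degenerates at least as fast as the ellipticity does. This is why $\varepsilon_0$ is independent of the data.

Section \ref{sec:known} contains definitions and known facts, and Section \ref{sec:conv} the inequalities for the nonlocal coefficients. In Section \ref{sec:fisher} we estimate the Fisher information and construct approximate solutions. Theorem \ref{thm:main} is proved in Section \ref{sec:contraction}.

\section{Definitions and known results}\label{sec:known}

We write $\jv=(1+|v|^2)^{1/2}$, $z=v-w$ and $\|d\|_{L^1_2}=\int\jv^2|d|\,dv$. Note that $|z|\le\jv\jw$. Fix $R_0$ such that all $G_k$ are supported in $\{|v|,|w|<R_0\}$, and let $\cB=\{|v|<R_0+1\}$. Fix a smooth weight $\varrho\ge1$ with $\varrho=1$ on $\cB$ and $\varrho=\jv$ for large $v$. We denote by $\rho_\delta$ a standard mollifier supported in the ball of radius $\delta\le1$.

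Set
\[
P_k[f]=\Div(\sigma(f)B_k[f]),\qquad C_k[f](v)=\varepsilon\int G_k(v,w)\,\big(\sigma'(f)P_k[f]\big)(w)\,dw .
\]
The It\^o form of \eqref{eq:main} is
\begin{align}\label{eq:ito}
df=Q(f,f)\,dt+\frac12\sum_k\Div\big(\sigma'(f)P_kB_k+\sigma(f)C_k\big)\,dt-\sum_kP_k\,dW^k .
\end{align}
With $\Gamma(r)=\int_0^r(\sigma')^2$ we have
\begin{align}\label{eq:Gamma}
\sigma'(f)P_k=B_k\cdot\na\Gamma(f)+(\sigma\sigma')(f)\Div B_k ,
\end{align}
so an integration by parts removes the derivative of $f$ from $C_k$. The functions $\sigma$, $\Gamma$ and $\sigma\sigma'$ are Lipschitz and vanish at $0$. Hence, for densities of mass at most $2$,
\begin{align}\label{eq:lip}
\begin{gathered}
\|B_k[f]\|_{C^2}+\|C_k[f]\|_{C^1}\le C,\\
\|B_k[f]-B_k[g]\|_{C^2}+\|C_k[f]-C_k[g]\|_{C^1}\le C\|f-g\|_{L^1}.
\end{gathered}
\end{align}

All filtrations are complete and right-continuous. A \emph{solution} is an adapted process of probability densities, continuous in time in the sense of distributions, such that almost surely
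\begin{align}\label{class1}
\sup_{t\le T}\int f\big(|v|^2+|\log f|\big)\,dv+\int_0^T\!\!\int\jv^{-3}|\na\sqrt f|^2\,dvdt<\infty ,
\end{align}
and such that \eqref{eq:ito} holds, integrated in time from $f_{in}$, against every $\varphi\in C_c^\infty(\R^3)$. By \cite{D}, the gradient bound in \eqref{class1} follows from the other bounds whenever the entropy dissipation is integrable in time. A solution is \emph{regular} if almost surely
\begin{align}\label{class2}
\sup_{t\le T}\int|\na\sqrt f|^2\,dv+\int_0^T\!\!\int\jv^{-3}|\na^2\sqrt f|^2\,dvdt<\infty .
\end{align}
From now on, when $\gamma\le-2$ all solutions are understood to be regular.

The first lemma is a form of the classical lower bound for $A[f]$, see \cite{DV}. We need its precise dependence on
\[
\nu_f(w)=\jw^{-4}\min\{f(w),1\},\qquad \mu(f)=\int\nu_f\,dw .
\]
The number $\mu(f)$ is bounded above by a universal constant. It is bounded below if the mass is bounded below and $\int f(\jv^2+|\log f|)$ is bounded above.

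\begin{lemma}[Ellipticity]\label{lem:ell}
There is a universal $c>0$ such that for all $v,e\in\R^3$
\[
\int\nu_f(w)\,|z\times e|^2\,dw\ge c\,\mu(f)^2|e|^2,\qquad A[f](v)\ge c\,\mu(f)^2\jv^{-3}\,\mathrm{Id}.
\]
\end{lemma}

\begin{proof}
Let $|e|=1$. The set $\{w:|z\times e|<r\}$ is a tube of radius $r$, and the integral of $\jw^{-4}$ over it is at most $Cr^2$. If $r^2=\mu/(2C)$, at least half of the mass of $\nu_f$ lies outside the tube. This gives the first inequality. The second follows from $a(z)e\cdot e=|z|^\gamma|z\times e|^2$ and $|z|^\gamma\ge\jv^{-3}\jw^{-3}$.
\end{proof}

We will use the weak form of the collision operator,
\begin{align}\label{eq:weak}
\int Q(f,f)\varphi\,dv=\iint f(v)f(w)\Big[a(z):\na^2\varphi(v)-2|z|^\gamma z\cdot\big(\na\varphi(v)-\na\varphi(w)\big)\Big]dvdw ,
\end{align}
and Hardy's inequality $\int|z|^{-2}f(w)\,dw\le4\|\na\sqrt f\|_{L^2}^2$.

\begin{lemma}[Propagation of moments]\label{lem:mom}
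If $f_{in}$ has moments of every order, then every solution satisfies $\sup_{t\le T}\int f\jv^m\,dv<\infty$ for all $m$, almost surely.
\end{lemma}

\begin{proof}
Let $\varphi=\varrho^m/(1+\delta\varrho^m)$, so that $|\na^i\varphi|\le C_m\jv^{-i}\varphi$ for $i=1,2$, uniformly in $\delta>0$. The bracket in \eqref{eq:weak} is bounded by $C|z|^{\gamma+2}\varphi(v)$ if $|z|\le1$, and by $C(\jw^2\varphi(v)+\jv^2\varphi(w))$ otherwise. Therefore
\begin{align}\label{eq:mom}
\Big|\int Q(f,f)\varphi\,dv\Big|\le C_m\Big(\|f\|_{L^1_2}+\mathbf 1_{\gamma<-2}\|\na\sqrt f\|_{L^2}^2\Big)\int f\varphi\,dv .
\end{align}
The same bounds show, after a cutoff at infinity, that $\varphi$ is an admissible test function. It is constant on $\cB$, so all noise terms vanish. We apply Gronwall's lemma pathwise and let $\delta\to0$.
\end{proof}

Finally we recall the results of Guillen and Silvestre on the Fisher information $I(f)=4\|\na\sqrt f\|_{L^2}^2$.

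\begin{theo}[\cite{GS}]\label{thm:GS}
Let $f_0\ge0$, $f_0\not\equiv0$, be a Schwartz function bounded by a Maxwellian. The equation $\partial_tf=Q(f,f)$ has a global smooth solution with datum $f_0$, which conserves mass and energy. For $t>0$ it is positive, Schwartz and bounded by a Maxwellian. Its Fisher information is nonincreasing, and
\begin{align}\label{eq:lift}
\frac d{dt}I(f)=\frac12\Big\langle I'(F),|z|^\gamma\sum_{i=1}^3X_i^2F\Big\rangle,\qquad F=f(v)f(w),\quad X_i=(e_i\times z)\cdot(\na_v-\na_w).
\end{align}
Moreover, if $\Omega_1,\Omega_2,\Omega_3$ are the rotation fields of $\mathbb S^2$, every positive even smooth function $\phi$ on $\mathbb S^2$ satisfies
\begin{align}\label{eq:sphere}
\sum_{i,j}\int_{\mathbb S^2}\phi\,(\Omega_j\Omega_i\log\phi)^2\ge\frac{19}4\sum_i\int_{\mathbb S^2}\phi\,(\Omega_i\log\phi)^2 .
\end{align}
\end{theo}

These solutions are unique and stable \cite{FGu,F}, so they depend measurably on $f_0$.

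\section{The weighted convolution inequalities}\label{sec:conv}

The difference of two solutions will only be controlled in $L^1_2$. The singularities of the kernels must therefore be absorbed by the solutions themselves. For a solution $f=u^2$, $u\ge0$, let $j=1$ if $\gamma>-2$ and $j=2$ otherwise, and set
\[
S(t)=1+\sum_{i=0}^j\int\jv^{-3}|\na^iu|^2\,dv .
\]
By \eqref{class1} and \eqref{class2}, $S\in L^1(0,T)$ almost surely.

\begin{prop}\label{prop:conv}
At any time with $S<\infty$, for all $d\in L^1_2$ and $\ell\ge0$,
\begin{gather}
|A[f]|\le C\jv^2,\qquad |b[f]|+|\na A[f]|\le C\jv S^{1/2},\label{c1}\\
\int\jv^\ell\Big(|A[d]|\,|\na f|+|\Div(b[d]f)|\Big)dv\le CS\,\|d\|_{L^1_2},\label{c2}\\
\int\jv^{-7}|A[d]|^2|\na u|^2\,dv\le CS\,\|d\|_{L^1_2}^2 .\label{c3}
\end{gather}
The constant depends on $\gamma$, $\ell$, a bound on finitely many moments of $f(t)$ and, if $\gamma\le-2$, a bound on $I(f(t))$.
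\end{prop}

\begin{proof}
Let $D$ be the unit ball centered at $w$. For every $m$,
\[
\|u\|_{L^2(D)}\le C_m\jw^{-m},\qquad \|u\|_{H^j(D)}\le C\jw^{3/2}S^{1/2}.
\]
Thus any norm with $\|u\|_Y\le C\|u\|_{L^2(D)}^{1-\theta}\|u\|_{H^j(D)}^\theta$ and $\theta<1$ obeys
\begin{align}\label{eq:interp}
\|u\|_Y\le C_m\jw^{-m}S^{\theta/2}\qquad\text{for every }m.
\end{align}
If $j=1$ this applies to $L^p(D)$ for $2\le p<6$, with $\theta=1/2$ when $p=3$. If $j=2$ it applies to $L^\infty(D)$ and $W^{1,4}(D)$.

We have $|a|\le C|z|^{\gamma+2}$ and $|\na a|\le C|z|^{\gamma+1}$. Also $\Div b[d]=-2(\gamma+3)|\cdot|^\gamma*d$ if $\gamma>-3$, and $\Div b[d]=-8\pi d$ if $\gamma=-3$.

In \eqref{c1} the region $|z|>1$ is controlled by the energy. For $|z|\le1$ we use Hardy's inequality if $\gamma\le-2$. If $\gamma>-2$, then $a$ is bounded there and $|z|^{\gamma+1}\in L^3_{loc}$, and we use \eqref{eq:interp} for $L^3$.

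In \eqref{c2} all kernels are at most $C\jv^2\jw^2$ for $|z|>1$, and $\int\jv^{\ell+2}(|\na f|+f)\le CS^{1/2}$ by Cauchy--Schwarz. For the remaining part it suffices, by Fubini, to show
\[
\int_D|z|^{\gamma+1}u|\na u|\,dv+\int_D|z|^\gamma u^2\,dv\le C\jw^{-\ell}S,
\]
with the last integral replaced by $\|u\|_{L^\infty(D)}^2$ if $\gamma=-3$. If $\gamma>-2$, then $|z|^{\gamma+1}\in L^r(D)$ for some $r>3$ and $|z|^\gamma\in L^{r}(D)$ for some $r>3/2$. H\"older's inequality then involves only $\|\na u\|_{L^2(D)}$ and $\|u\|_{L^p(D)}$ with $p<6$. If $\gamma\le-2$ we use $|z|^{\gamma+1}\in L^{4/3}(D)$, $\|u\|_{L^\infty(D)}$ and $\|\na u\|_{L^4(D)}$. In both cases \eqref{eq:interp} gives the claim.

For \eqref{c3} we write
\[
|A[d](v)|\le C\jv^2\|d\|_{L^1_2}+C\,\mathbf 1_{\gamma<-2}\int_{|z|\le1}\frac{|d(w)|}{|z|}\,dw .
\]
The first term is handled by the definition of $S$. For the second we use Minkowski's inequality and the local Hardy inequality $\int_D|z|^{-2}|\na u|^2dv\le C\|u\|^2_{H^2(D)}\le C\jw^3S$.
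\end{proof}

\section{Fisher information and weighted Hessian estimates}\label{sec:fisher}

Throughout this section $\sigma$ is as in Theorem \ref{thm:main}(ii) and $\varepsilon\le1$. For $f=u^2$ we set
\[
y=\|u\|_V^2:=\int\big(|\na u|^2+\jv^2u^2\big)dv,\qquad \cE=\int\jv^{-3}\Big(|\na^2u|^2+\frac{|\na u|^4}{u^2}\Big)dv .
\]
Coercivity of the Fisher dissipation was established in \cite{J,DGGL}. The following version keeps track of the factor $\mu^2$.

\begin{prop}\label{prop:fisher}
For the solutions of Theorem \ref{thm:GS} with mass at most $2$, the function $y$ is nonincreasing and
\[
y(t)+c_0\int_0^t\mu^2\cE\,ds\le(1+Ct)\,y(0),
\]
with universal constants $c_0,C>0$.
\end{prop}

\begin{proof}
Let $\xi=\na\log f$, $H=\na^2\log f$ and $\alpha=|z|^\gamma$. The vector with components $\psi_i=X_i\log F$ is $\psi=z\times(\xi(v)-\xi(w))$. The $X_i$ generate isometries of $\R^6$ and $X_i\alpha=0$. Since $I'(F)=-2\Delta\log F-|\na\log F|^2$, two integrations by parts in \eqref{eq:lift} give
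\[
\frac d{dt}I(f)=-\cD-\sum_i\iint F\psi_i\,\na\alpha\cdot\na\psi_i,\qquad \cD:=\iint\alpha F|\na\psi|^2,
\]
with gradients taken in $\R^6$. Let $\cD_r$ and $\cD_\omega$ be the parts of $\cD$ that come from the derivatives in $|z|$ and in $z/|z|$, at fixed $v+w$. Then $\cD_r+\cD_\omega\le\cD$. As $F$ is even in $z$, \eqref{eq:sphere} gives
\[
\cD_\omega\ge\frac{19}{4}\iint\frac{2\alpha}{|z|^2}F|\psi|^2 .
\]
The vector $\na\alpha$ points in the direction of the variable $|z|$ and has length $\sqrt2|\gamma|\alpha/|z|$. So the term containing $\na\alpha$ is at most $\frac{2|\gamma|}{\sqrt{19}}\sqrt{\cD_r\cD_\omega}$ in absolute value, and
\begin{align}\label{eq:dI}
\frac d{dt}I(f)\le-\Big(1-\frac3{\sqrt{19}}\Big)\cD .
\end{align}

Next, $\partial_{v_i}\psi=z\times H(v)e_i+e_i\times(\xi(v)-\xi(w))$ and $\alpha F\ge\jv^{-3}f(v)\nu_f(w)$. Lemma \ref{lem:ell} yields
\[
c\mu^2\int\jv^{-3}f|H|^2dv\le\sum_i\iint\jv^{-3}f(v)\nu_f(w)|z\times H(v)e_i|^2\le2\cD+CI(f).
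\]
For a compactly supported weight $\chi$, the identity $\int\chi^2f|\xi|^4=-\int f\Div(\chi^2|\xi|^2\xi)$ and Cauchy--Schwarz give
\[
\int\chi^2f|\xi|^4\le C\int\chi^2f|H|^2+C\int|\na\chi|^2f|\xi|^2 .
\]
We let $\chi\to\jv^{-3/2}$ and use $\na^2u=u(\frac12H+\frac14\xi\otimes\xi)$ to get $\mu^2\cE\le C(\cD+I(f))$. Together with \eqref{eq:dI} and the conservation of mass and energy, this proves the proposition.
\end{proof}

We now write the noise in terms of $u$. Let $p(u)=\sigma'(u^2)$ and $q(u)=\sigma(u^2)/(2u)$. The functions $p$, $p'$, $up'$, $q'$ and $q/u$ are bounded. For smooth positive $u$, with $B_k$ and $C_k$ evaluated at $f=u^2$, define
\begin{align*}
N_k(u)&=-p(u)B_k\cdot\na u-q(u)\Div B_k,\\
R(u)&=-\frac12\sum_k\Big(p'N_kB_k\cdot\na u+pB_k\cdot\na N_k+q'N_k\Div B_k-pC_k\cdot\na u-q\Div C_k\Big).
\end{align*}
Thus $R=\frac12\sum_kDN_k(u)[N_k(u)]$. We have
\begin{align}\label{eq:uf}
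2uN_k=-P_k,\qquad 2uR+\sum_kN_k^2=\frac12\sum_k\Div\big(\sigma'(f)P_kB_k+\sigma(f)C_k\big).
\end{align}
The second identity follows by differentiating the first one in the direction $N_k$.

\begin{lemma}\label{lem:noise}
The functions $N_k$ and $R$ are supported in $\{|v|\le R_0\}$. With $C$ depending only on $\sigma$ and the $G_k$,
\[
\|N_k\|_{L^2}\le Cy^{1/2},\qquad \|N_k\|_{H^1}\le C\varepsilon\mu\,(\cE+y)^{1/2},\qquad \|R\|_{L^2}\le C\varepsilon^2\mu^2(\cE+y)^{1/2}.
\]
\end{lemma}

\begin{proof}
Since $|\sigma|+|\Gamma|+|\sigma\sigma'|\le C\min\{r,1\}$, the definitions and \eqref{eq:Gamma} give $\|B_k\|_{C^2}\le C\varepsilon\mu$ and $\|C_k\|_{C^1}\le C\varepsilon^2\mu^2$. Consequently $|N_k|\le C\varepsilon\mu(|\na u|+u)$, and
\[
|\na N_k|\le C\varepsilon\mu\,h,\qquad |R|\le C\varepsilon^2\mu^2h,\qquad h:=|\na^2u|+\frac{|\na u|^2}u+|\na u|+u .
\]
It remains to note that $\|h\|_{L^2(\cB)}^2\le C(\cE+y)$.
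\end{proof}

The approximate solutions $f^n=(u^n)^2$ alternate the deterministic flow with random increments of $u$. Let $\Delta=T/n\le1$, $t_j=j\Delta$ and $\delta=\Delta^{1/16}$. Choose $0\le u^n(0)\in C_c^\infty$ of unit $L^2$ norm, converging to $\sqrt{f_{in}}$ in $V$ and with each moment bounded uniformly in $n$. We omit the index $n$ when possible.

On $[t_j,t_{j+1})$ let $f$ be the solution of Theorem \ref{thm:GS} with datum $f(t_j)$. Let $u_j^-$ be the left limit of $u$ at $t_{j+1}$, and let $\bar N_k^j$, $\bar R^j$ be the averages of $\rho_\delta*N_k(u(s))$, $\rho_\delta*R(u(s))$ over $s\in(t_j,t_{j+1})$. All of these are $\mathcal F_{t_j}$-measurable. Put
\[
f(t_{j+1})=(u_j^-+\zeta_j)^2,\qquad \zeta_j=\sum_k\bar N_k^j\,\big(W^k(t_{j+1})-W^k(t_j)\big)+\Delta\,\bar R^j .
\]
Since $\zeta_j\in C_c^\infty(\cB)$, Theorem \ref{thm:GS} applies again. If the mass ever leaves $[\frac12,\frac32]$, we keep $f$ constant from then on.

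For $L>1$, let $\tau_{n,L}$ be the first $t_j$ at which $y>L$ or the mass is outside $[\frac12,\frac32]$, and $\tau_{n,L}=\infty$ if there is none.

\begin{prop}\label{prop:scheme}
There is $\varepsilon_0>0$, depending only on $\sigma$ and the $G_k$, such that for $\varepsilon\le\varepsilon_0$ and $n\ge n_0(L,T)$
\[
\E\,y(\tau_{n,L}\wedge T)\le C(T,f_{in}),\qquad \E\int_0^{\tau_{n,L}\wedge T}\cE\,dt\le C(T,f_{in},L).
\]
All moments of $f^n$ are bounded on $[0,\tau_{n,L})\cap[0,T]$ by constants independent of $n$.
\end{prop}

\begin{proof}
Consider a step with $t_j<\tau_{n,L}$. On this step $y\le L$. Hence $\na f$ is bounded in $L^1$ and, by Hardy's inequality, the flux $A[f]\na f-b[f]f$ is bounded in $L^1_{loc}$. Mollifying at a scale $r\le1$ gives $\|f(s)-f(s')\|_{L^1(\cB)}\le C_L(r+\Delta/r)$ for $s,s'$ in the step. We take $r=\Delta^{1/2}$ and obtain
\begin{align}\label{eq:time}
\|u(s)-u(s')\|_{L^2(\cB)}\le C_L\Delta^{1/4}.
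\end{align}

Taking absolute values does not change the norm of $V$, so
\[
\E\big[y(t_{j+1})\,|\,\mathcal F_{t_j}\big]=\|u_j^-\|_V^2+\Delta\sum_k\|\bar N_k^j\|_V^2+\Delta^2\|\bar R^j\|_V^2+2\Delta\langle u_j^-,\bar R^j\rangle_V .
\]
We claim that each of the last three terms is at most $C_1\varepsilon^2\int_{t_j}^{t_{j+1}}\mu^2(\cE+y)\,ds$, with $C_1$ depending only on $\sigma$ and the $G_k$. For the first one this is Jensen's inequality and Lemma \ref{lem:noise}. The second is bounded by $C\Delta\delta^{-2}\int\|R\|_{L^2}^2ds$, and $\Delta\delta^{-2}\le1$. In the third we write $u_j^-=u(s)+(u_j^--u(s))$ and integrate by parts:
\[
|\langle u_j^-,\rho_\delta*R(u(s))\rangle_V|\le C\Big(\|u(s)\|_{H^2(\cB)}+C_L\Delta^{1/4}\delta^{-2}\Big)\|R(u(s))\|_{L^2}.
\]
For large $n$ we have $C_L\Delta^{1/4}\delta^{-2}=C_L\Delta^{1/8}\le1$. Since $y\ge1/2$, the bracket is at most $C(\cE+y)^{1/2}$, and the claim follows from Lemma \ref{lem:noise}.

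Choose $\varepsilon_0\le1$ with $3C_1\varepsilon_0^2\le c_0/2$. Proposition \ref{prop:fisher} gives
\[
\E\big[y(t_{j+1})\,|\,\mathcal F_{t_j}\big]+\frac{c_0}2\int_{t_j}^{t_{j+1}}\mu^2\cE\,ds\le(1+C\Delta)\,y(t_j),
\]
with $C$ independent of $L$. The discrete Gronwall lemma yields both estimates, because $\mu\ge c_L>0$ before $\tau_{n,L}$. Finally, $\int(\varrho^m-1)f\,dv$ does not jump at the times $t_j$, and between them it is controlled by \eqref{eq:mom}.
\end{proof}

\begin{prop}\label{prop:limit}
Let $\varepsilon\le\varepsilon_0$. For each $\varphi\in C_c^\infty$, the process $f^n$ satisfies \eqref{eq:ito} tested with $\varphi$, up to an error that tends to zero in probability, uniformly on $[0,T]$. The laws of $f^n$ are tight in the Skorokhod space $D([0,T];L^1)$. If $(f^{n_i},f^{m_i},W)$ converges in law to $(f,g,\widetilde W)$ as $n_i,m_i\to\infty$, then $f$ and $g$ are regular solutions driven by $\widetilde W$.
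\end{prop}

\begin{proof}
We first work up to the time $\tau_{n,L}\wedge T$. For $s,s'$ in the same step write $u=u(s)$ and $u'=u(s')$. Then
\begin{align*}
\|N_k(u)-N_k(u')\|_{L^2}&\le C_L\|u-u'\|_{H^1(\cB)}+C\|p(u)-p(u')\|_{L^3(\cB)}\|\na u\|_{L^6(\cB)}\\
&\le C_L\Delta^{1/8}\big(1+\cE(s)+\cE(s')\big)^{1/2}.
\end{align*}
Here we used \eqref{eq:time}, interpolation between $L^2$ and $H^2$, and the fact that $p$ is bounded and Lipschitz. Moreover $\|\rho_\delta*N_k-N_k\|_{L^2}\le C\delta\|N_k\|_{H^1}$. By Proposition \ref{prop:scheme},
\begin{align}\label{eq:Nbar}
\E\sum_{t_j<\tau_{n,L}\wedge T}\int_{t_j}^{t_{j+1}}\|\bar N_k^j-N_k(u(s))\|_{L^2}^2\,ds\to0 .
\end{align}

The jump of $\int\varphi f\,dv$ at $t_{j+1}$ is $\int\varphi(2u_j^-\zeta_j+\zeta_j^2)\,dv$. We sum over $t_{j+1}\le t$. By \eqref{eq:time}, \eqref{eq:Nbar}, Doob's inequality and the bound on $\E\int\|R\|_{L^2}^2ds$, the terms linear in $\zeta_j$ add up to
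\[
\sum_k\int_0^t\!\!\int2\varphi uN_k\,dv\,dW^k+\int_0^t\!\!\int2\varphi uR\,dvds+o(1).
\]
In $\zeta_j^2$, the terms containing $\bar R^j$ have total expectation $O(\Delta^{1/2})$ in absolute value. In the other terms we replace each product of Brownian increments by its mean. The error is a martingale of variance $O(\Delta)$, since $\|\bar N_k^j\|_{L^2}\le C_L$. By \eqref{eq:Nbar} the quadratic terms therefore add up to $\sum_k\int_0^t\int\varphi N_k^2\,dvds+o(1)$. All errors are uniform in $t$, in probability. In view of \eqref{eq:uf}, we have recovered exactly the noise terms of \eqref{eq:ito}.

Taking $\varphi=1$ on $\cB$ shows that the mass tends to $1$ in probability, uniformly on $[0,\tau_{n,L}\wedge T]$. With Proposition \ref{prop:scheme} and Chebyshev's inequality we get
\begin{align}\label{eq:nostop}
\limsup_{n\to\infty}\PP(\tau_{n,L}\le T)\le C(T,f_{in})/L .
\end{align}
This proves the first assertion.

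On $\{\tau_{n,L}>T\}$ the process stays in a fixed set $\mathcal K_L$, defined by $y\le L$ and by bounds on all moments. This set is compact in $L^1$ and bounded in $L^3$. By \eqref{eq:Gamma}, \eqref{eq:lip} and \eqref{eq:weak}, the drift and diffusion coefficients of the tested equation are bounded continuous functions on $\mathcal K_L$. Thus each $\int\varphi f^n\,dv$ is asymptotically equicontinuous in probability. Countably many such functionals generate the topology of $\mathcal K_L$. Hence the laws are tight and their limits are carried by $C([0,T];L^1)$.

In a joint limit, $\widetilde W$ is a Brownian motion for the filtration generated by $(f,g,\widetilde W)$, because the approximations are adapted. We extend the coefficients from $\mathcal K_L$ to bounded continuous functions on $L^1$, pass to the limit in the stochastic integrals by \cite[Theorem 2.2]{KP}, and let $L\to\infty$ using \eqref{eq:nostop}. This gives \eqref{eq:ito} for $f$ and $g$. The moments and the quantities in \eqref{class2} are lower semicontinuous and bounded in probability along the sequence, so they are finite in the limit. They imply \eqref{class1}.
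\end{proof}

\section{The comparison argument}\label{sec:contraction}

We return to the general assumptions \eqref{hyp}, with $\varepsilon$ arbitrary. Let $f$ and $g$ be two solutions as in Theorem \ref{thm:main}(i), and put $U=(f,g)$, $d=f-g$ and $s=f+g$. For $0<\eta\le1$ define
\[
\Psi=\big(\varrho^4d^2+\eta^2\varrho^{28}s^2\big)^{1/2},\qquad \Phi(v,f,g)=\Psi-\eta\varrho^{14}s\ge0,\qquad X_\eta(t)=\int\Phi\,dv .
\]
The function $\Phi$ is one-homogeneous in $U$, smooth for $U\neq0$, and zero when $f=g$. We write $\partial_v$ for derivatives at fixed $U$. Uniformly in $\eta$,
\begin{align}\label{eq:Phi1}
|\Phi_U|+|\partial_v\Phi_U|\le C\jv^{14},\qquad |\partial_v^i\Phi|\le C\jv^{-i}\Psi\quad(i=1,2).
\end{align}
The Hessian in $U$ is the quadratic form
\begin{align}\label{eq:Phi2}
\Phi_{UU}[(x_1,x_2)]=\kappa\,(gx_1-fx_2)^2,\qquad \kappa=4\eta^2\varrho^{32}\Psi^{-3}.
\end{align}
Let $\Lambda=\kappa f^2g^2$. From $\Psi\ge\eta\varrho^{14}s$ and $\Psi\ge|d|$ we obtain
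\begin{align}\label{eq:Lambda}
|\Phi_{UU}|\le\frac{C}{\eta\varrho^{10}s},\qquad \Lambda\le\frac{4g}{\eta\varrho^{10}},\qquad\text{and}\qquad \Lambda\,\frac{d^2}{s^2}\le4\eta g\ \text{ on }\cB .
\end{align}

\begin{prop}\label{prop:riccati}
There is a progressively measurable process $Z\ge0$, independent of $\eta$ and almost surely in $L^1(0,T)$, such that each $X_\eta$ is a continuous semimartingale with
\[
dX_\eta\le Z\,\frac{(X_\eta+\eta)^2}{\eta}\,dt+dM_\eta
\]
for a continuous local martingale $M_\eta$.
\end{prop}

\begin{proof}
Let $S$ be the sum of the quantities of Section \ref{sec:conv} for $f$ and $g$. The letter $Z$ denotes any process of the form $C(1+\mu(f)^{-2})S$, with $C$ as in Proposition \ref{prop:conv}. By \eqref{class1}, \eqref{class2} and Lemma \ref{lem:mom}, such a process is almost surely integrable. Note that
\begin{align}\label{eq:dX}
\|d\|_{L^1_2}\le C\int\Psi\,dv\le C(X_\eta+\eta).
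\end{align}

\emph{Step 1: the chain rule.} Write the two equations \eqref{eq:ito} as $dU=\Div J\,dt-\sum_k\mathbf P_k\,dW^k$. We claim that
\begin{align}\label{eq:chain}
dX_\eta=\int\Big(-\na(\Phi_U)\cdot J+\frac12\sum_k\Phi_{UU}[\mathbf P_k]\Big)dv\,dt-\sum_k\int\Phi_U\cdot\mathbf P_k\,dv\,dW^k ,
\end{align}
where $\na(\Phi_U)=\Phi_{UU}\na U+\partial_v\Phi_U$ and all integrands are set to zero on $\{s=0\}$. By \eqref{eq:lip} and \eqref{c1},
\begin{align}\label{eq:J}
|J|\le C\jv^2\big(|\na U|+S^{1/2}s\big),\qquad |\mathbf P_k|\le C\big(|\na U|+s\big)\mathbf 1_\cB .
\end{align}
Hence $|F|^2/s$ is integrable in time and locally in $v$, for each of $F=\na U$, $J$, $\mathbf P_k$.

Apply the finite-dimensional It\^o formula to $\Phi(v,\rho_\delta*U+(\delta,\delta))$, multiply by a cutoff in $v$, and integrate by parts. By Cauchy--Schwarz,
\[
\frac{|\rho_\delta*F|^2}{\rho_\delta*s+2\delta}\le\rho_\delta*\frac{|F|^2}{s}.
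\]
So the terms containing $\Phi_{UU}$ are dominated by a sequence that converges in $L^1$, and whose limit vanishes on $\{s=0\}$. On $\{s>0\}$ they converge almost everywhere. The other terms are dominated by $C\rho_\delta*|J|$. The stochastic integrals converge uniformly in probability, since $\|\mathbf P_k\|_{L^1}\in L^2(0,T)$. The left side converges at every time, since $\Phi$ is Lipschitz in $U$. We can thus let $\delta\to0$. By \eqref{eq:Phi1}, \eqref{eq:Lambda}, \eqref{eq:J} and Lemma \ref{lem:mom}, all terms are integrable over $\R^3$ and the cutoff can be removed. This proves \eqref{eq:chain}.

Let $\xi=\na f/f$ and $\tilde\xi=\na g/g$, set to zero where the density vanishes, and let $\Theta=\xi-\tilde\xi$. From \eqref{eq:Phi2},
\begin{align}\label{eq:grad}
f\na(\Phi_f)=\Lambda\Theta+f\partial_v\Phi_f,\qquad g\na(\Phi_g)=-\Lambda\Theta+g\partial_v\Phi_g .
\end{align}

\emph{Step 2: the collision terms.} We write the collisional flux of $g$ as
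\[
\big(A[f]\na g-b[f]g\big)-A[d]\na g+b[d]g .
\]
Using \eqref{eq:grad}, the two collision operators contribute $I_1+I_2+I_3+I_4$ to \eqref{eq:chain}, where
\begin{align*}
I_1&=-\int\Lambda\,A[f]\Theta\cdot\Theta, &
I_2&=\int\big(A[f]:\partial_v^2\Phi+2b[f]\cdot\partial_v\Phi\big),\\
I_3&=-\int\Lambda\,\Theta\cdot A[d]\tilde\xi, &
I_4&=\int\big(\partial_v\Phi_g\cdot A[d]\na g+\Phi_g\Div(b[d]g)\big).
\end{align*}
To obtain $I_2$ we used Euler's relation $U\cdot\partial_v\Phi_U=\partial_v\Phi$ and integrated the total gradient of $\partial_v\Phi$ by parts. To obtain $I_4$ we integrated the total gradient of $g\Phi_g$ by parts. Both functions are Lipschitz in $U$, so these operations are legitimate.

Let $\mathcal G=\mu(f)^2\int\jv^{-3}\Lambda|\Theta|^2dv$. Lemma \ref{lem:ell} gives $I_1\le-c\,\mathcal G$. By \eqref{c1}, \eqref{c2}, \eqref{eq:Phi1} and \eqref{eq:dX},
\[
I_2+I_4\le Z(X_\eta+\eta).
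\]
Young's inequality, \eqref{eq:Lambda} and \eqref{c3} give
\[
I_3\le\frac c2\,\mathcal G+\frac{C}{\eta\,\mu(f)^2}\int\jv^{-7}|A[d]|^2|\na\sqrt g|^2dv\le\frac c2\,\mathcal G+Z\frac{(X_\eta+\eta)^2}\eta .
\]

\emph{Step 3: the It\^o terms.} These are supported in $\cB$, where $\Phi$ does not depend on $v$. We fix $k$ and omit it. With $\vartheta(r)=\sigma(r)/r$, define
\[
\beta=\sigma'(f)B[f],\qquad \pi=\beta\cdot\xi+\vartheta(f)\Div B[f],\qquad Y=\beta\pi+\vartheta(f)C[f],
\]
and let $\tilde\beta,\tilde\pi,\tilde Y$ be the same quantities for $g$. Then $P[f]=f\pi$, and the correction flux in \eqref{eq:ito} is $\frac12fY$. By \eqref{eq:Phi2} and \eqref{eq:grad}, this mode contributes
\[
I_5=\frac12\int_\cB\Lambda\Big((\pi-\tilde\pi)^2-\Theta\cdot(Y-\tilde Y)\Big)dv .
\]
By \eqref{hyp} the functions $\sigma'$, $r\sigma''$, $\vartheta$ and $r\vartheta'$ are bounded. Consequently
\[
|\sigma'(f)-\sigma'(g)|+|\vartheta(f)-\vartheta(g)|\le C|d|/s .
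\]
Together with \eqref{eq:lip}, this shows
\[
\pi-\tilde\pi=\beta\cdot\Theta+O(\mathsf r),\qquad Y-\tilde Y=\beta\,(\beta\cdot\Theta)+O(\mathsf r),\qquad \mathsf r:=\Big(\frac{|d|}s+\|d\|_{L^1}\Big)(1+|\tilde\xi|).
\]
The two terms $(\beta\cdot\Theta)^2$ in $I_5$ cancel, which is why no smallness of $\varepsilon$ is needed. We are left with $I_5\le C\int_\cB\Lambda(|\Theta|\mathsf r+\mathsf r^2)$. The last two bounds in \eqref{eq:Lambda} give
\[
\int_\cB\Lambda\,\mathsf r^2\,dv\le C\Big(\eta+\frac{\|d\|_{L^1}^2}\eta\Big)\int_\cB\big(g+|\na\sqrt g|^2\big)dv .
\]
By Young's inequality and \eqref{eq:dX}, the sum of $I_5$ over all modes is at most $\frac c2\mathcal G+Z(X_\eta+\eta)^2/\eta$. Adding this to Step 2 completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) Let $\tau=\inf\{t:f(t)\ne g(t)\}\wedge T$. By continuity in the sense of distributions, $\tau$ is a stopping time and $f(\tau)=g(\tau)$. Thus $X_\eta(\tau)=0$. For $\lambda>0$ set
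\[
\tau_\lambda=\inf\Big\{t\ge\tau:\int_\tau^tZ\,dt'\ge\lambda\Big\}\wedge T,\qquad \tau_{\lambda,\eta}=\inf\{t\ge\tau:X_\eta(t)\ge\eta\}\wedge\tau_\lambda .
\]
The time $\tau_\lambda$ does not depend on $\eta$, and $\tau_\lambda>\tau$ whenever $\tau<T$.

On $[\tau,\tau_{\lambda,\eta}]$ the drift in Proposition \ref{prop:riccati} is at most $4\eta Z$. Localizing $M_\eta$ and using Fatou's lemma, we find $\E X_\eta(\tau_{\lambda,\eta})\le4\eta\lambda$. Hence the event
\[
\mathcal A_\eta=\{X_\eta<\eta\text{ on }[\tau,\tau_\lambda]\}
\]
has probability at least $1-4\lambda$. On this event
\[
\sup_{\tau\le t\le\tau_\lambda}\|d(t)\|_{L^1}\le\eta\Big(1+\sup_{t\le T}\int\varrho^{14}s\,dv\Big).
\]
With probability at least $1-4\lambda$, infinitely many of the events $\mathcal A_{1/n}$ occur, and then $f=g$ on $[\tau,\tau_\lambda]$. By the definition of $\tau$, this is impossible if $\tau<T$. Therefore $\PP(\tau<T)\le4\lambda$ for every $\lambda>0$, and $f=g$ on $[0,T]$ almost surely.

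(ii) Let $f^n$ be the approximations of Section \ref{sec:fisher}, built on the given stochastic basis. By Proposition \ref{prop:limit} and part (i), any pair of subsequences has a further subsequence whose joint laws converge to a measure carried by the diagonal. For random variables in a Polish space this property implies convergence in probability \cite[Lemma 1.1]{GK}. Thus $f^n$ converges in probability in $D([0,T];L^1)$ to an adapted process $f$ with continuous paths. The passage to the limit in Proposition \ref{prop:limit} now takes place on the original basis and shows that $f$ is a regular solution. It is unique by (i).
\end{proof}

\end{document}
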